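# The Balan–Jiang constant is nearly linear, and the sharp threshold in Feichtinger's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n$ be the least constant such that every positive semidefinite $n\times n$ matrix $A$ can be written as $\sum_k x_kx_k^*$ with $\sum_k\|x_k\|_1^2\le C_n\sum_{i,l}|A_{il}|$. It was known that $c\sqrt n\le C_n\le n$. We show that neither bound has the right order:
$$
\frac{c\,n}{(\log n)^{5/2}\log\log n}\le C_n\le \frac{C\,n}{(\log n)^2}.
$$
We then determine exactly which polynomial weights make the Feichtinger–Heil–Larson decomposition possible, including the endpoint. In particular, there is a positive operator with kernel in the Feichtinger algebra that has no positive rank-one decomposition square-summable in $M^p$, for any $p<2$.

## 1. Introduction

For a matrix $A$, write $\|A\|_1=\sum_{i,l}|A_{il}|$. For positive semidefinite $A\in\mathbb C^{n\times n}$, put
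$$
\gamma_+(A)=\inf\Big\{\sum_k\|x_k\|_1^2:\ A=\sum_kx_kx_k^*\Big\},
\qquad
C_n=\sup_{A\succeq0,\ A\neq0}\frac{\gamma_+(A)}{\|A\|_1}.
$$
The Balan–Jiang problem is to determine $C_n$. By [BJ], $C_n$ is also the worst-case ratio between the semidefinite relaxation $\max\{\operatorname{tr}(TA):A\succeq0,\ \|A\|_1\le1\}$ and the quadratic program $\max_{\|x\|_1\le1}\langle Tx,x\rangle$.

The problem comes from a question asked by Feichtinger in 2004 and reformulated by Heil and Larson [HL]. Suppose a positive operator has its kernel in the Feichtinger algebra $M^1$. Is it a sum $\sum_k f_k\otimes\overline{f_k}$ with $\sum_k\|f_k\|_{M^1}^2<\infty$?

### Previous results

Balan, Okoudjou and Poria [BOP] showed that the eigendecomposition need not have this property. Bandeira, Mixon and Steinerberger [BMS] proved $C_n\ge c\sqrt n$. Balan and Jiang [BJ] deduced that in general no decomposition has the property. They also proved
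$$
\gamma_+(A)\le\min\{n,\ \sqrt n\operatorname{rank}A\}\,\|A\|_1 .
$$
To our knowledge, $c\sqrt n\le C_n\le n$ were the best known bounds.

### New results

**Theorem A.** There are absolute constants $c,C>0$ such that, for all $n\ge16$,
$$
\frac{c\,n}{(\log n)^{5/2}\log\log n}\le C_n\le\frac{C\,n}{(\log n)^2}.
$$
The lower bound holds already for real matrices. More generally than the upper bound, every $A\succeq0$ of rank at most $r$, where $r\ge8$, satisfies
$$
\gamma_+(A)\le\Big(r^{0.9}+\frac{16\,r}{(\log r)^2}\Big)\|A\|_1. \tag{1}
$$

Thus $C_n=n^{1-o(1)}$, and yet $C_n=o(n)$. We do not determine the exact logarithmic factor: the two bounds differ by $\sqrt{\log n}\,\log\log n$. This gap does not affect the next theorem, which is sharp.

The modulation space $M^p_s(\mathbb R^d)$ consists of the tempered distributions whose short-time Fourier transform, multiplied by $(1+|z|)^s$, lies in $L^p(\mathbb R^{2d})$. We write $M^p=M^p_0$, so that $M^2=L^2$.

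**Theorem B.** Let $d\ge1$, $1\le p\le2$ and $s\ge0$. The following are equivalent.

1. Every positive operator on $L^2(\mathbb R^d)$ with kernel in $M^1_s(\mathbb R^{2d})$ can be written as $\sum_kf_k\otimes\overline{f_k}$ with $\sum_k\|f_k\|_{M^p}^2<\infty$.
2. $s\ge2d\,(2/p-1)$.

For each $s$, a single operator is a counterexample for all $p$ that violate condition 2.

For $p=1$, Feichtinger's decomposition always exists precisely when $s\ge2d$. For $s=0$, Feichtinger's hypothesis gives only the case $p=2$, which holds for every positive trace-class operator. By the same reduction, the bound of [BMS] gives counterexamples only for $s<d$ when $p=1$, and only for $p<4/3$ when $s=0$.

### Conventions

We write $|x|$ for the Euclidean norm and $\|A\|$ for the operator norm. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line. We use three elementary facts.

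* The sequence $C_n$ is nondecreasing, by padding with zeros, and $C_n\ge1$.
* Allowing countable decompositions does not change $\gamma_+$. Indeed, the tail of such a decomposition has $\gamma_+$ at most $n$ times its trace, which tends to zero.
* For real $A$, it suffices to consider real decompositions. If $z=u+iv$, then $\operatorname{Re}(zz^*)=uu^T+vv^T$, and $\|u\|_1^2+\|v\|_1^2\le\|z\|_1^2$ by the triangle inequality in $\mathbb R^2$.

## 2. The upper bound

Define polynomials by
$$
q_0(t)=t,\qquad q_{j+1}=4q_j(1-q_j).
$$
These are rescaled Chebyshev polynomials. They map $[0,1]$ into itself and vanish at $0$. Since $q_j=q_j^2+q_{j+1}/4$, for every $J\ge0$ we have
$$
t=\sum_{j=0}^{J-1}4^{-j}q_j(t)^2+4^{-J}q_J(t). \tag{2}
$$
Let $\nu_j$ be the sum of the absolute values of the coefficients of $q_j$. Then $\nu_0=1$ and $\nu_{j+1}\le4\nu_j(1+\nu_j)$. Hence $2+4\nu_{j+1}\le(2+4\nu_j)^2$, and
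$$
\nu_j\le\tfrac14\,6^{2^j}. \tag{3}
$$

Let $B\succeq0$ be a finite or countably infinite matrix with $\|B\|_1<\infty$. Put $d_i=\sum_l|B_{il}|$, and discard the indices with $d_i=0$. Define
$$
\Delta=\operatorname{diag}(d_i),\qquad S=\Delta^{-1/2}B\Delta^{-1/2}.
$$
For finitely supported $v$ we have $0\le v^*Bv\le\sum_id_i|v_i|^2$. Therefore $0\preceq S\preceq I$. Also $\operatorname{tr}\Delta=\|B\|_1$, and Cauchy–Schwarz gives
$$
\|\Delta^{1/2}v\|_1^2\le\|B\|_1\,|v|^2. \tag{4}
$$

**Lemma 1.** The vectors $x_{j,l}=2^{-j}\Delta^{1/2}q_j(S)e_l$ satisfy
$$
B=\sum_{j<J}\sum_lx_{j,l}x_{j,l}^*+4^{-J}\Delta^{1/2}q_J(S)\Delta^{1/2} \tag{5}
$$
for every $J\ge0$. Moreover, for every $j\ge0$,
$$
\sum_l|x_{j,l}|^2\le4^{-j}\|B\|_1,
\qquad
\sum_l\|x_{j,l}\|_1^2\le\tfrac1{16}\,4^{-j}\,36^{2^j}\|B\|_1. \tag{6}
$$

*Proof.* To get (5), substitute $S$ in (2) and multiply by $\Delta^{1/2}$ on both sides. The first sum in (6) equals $4^{-j}\operatorname{tr}(\Delta^{1/2}q_j(S)^2\Delta^{1/2})$, which is at most $4^{-j}\operatorname{tr}\Delta$.

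Every column of $B\Delta^{-1}$ has $\ell^1$ norm one, so this matrix is a contraction on $\ell^1$. Since
$$
\Delta^{1/2}S^ke_l=(B\Delta^{-1})^k\Delta^{1/2}e_l,
$$
we obtain $\|x_{j,l}\|_1\le2^{-j}\nu_j\sqrt{d_l}$. Square, sum over $l$, and use (3). ∎

**Proof of (1).** Apply Lemma 1 with $B=A$. By (6), the vectors in the double sum of (5) have total cost at most $6^{2^J}\|A\|_1$.

The matrix $q_J(S)$ has rank at most $r$ and eigenvalues in $[0,1]$. Its eigendecomposition and (4) show that the last term of (5) has cost at most $4^{-J}r\|A\|_1$.

Take the largest $J\ge0$ with $2^J\le\frac12\log r$. Then $6^{2^J}\le r^{0.9}$ and $4^{-J}\le16/(\log r)^2$. This proves (1). Taking $r=n$ gives the upper bound in Theorem A. ∎

## 3. The lower bound

### 3.1. Plan and tools

The example in [BMS] is a multiple of the identity plus a dense random matrix. Its entrywise norm is of order $\sqrt n$ times its trace. Since $\gamma_+(A)\le n\operatorname{tr}A$, such an example cannot give a ratio beyond order $\sqrt n$.

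We start from a related quadratic form,
$$
(1+2\varepsilon)(|a|^2+|y|^2)-2\langle y,Fa\rangle,
$$
where $F$ is random and has nearly orthonormal rows. We avoid paying for the entries of $F$ by writing its rows as sparse vectors composed with Hadamard transforms. The transforms are enforced by auxiliary variables and quadratic penalties, in the spirit of the Feynman–Kitaev encoding of a circuit by a Hamiltonian. To show that the auxiliary variables do not permit a cheap decomposition, we choose the sparse vectors at random after the auxiliary structure has been fixed.

We use three published results.

**(RV) Rudelson–Vershynin** [RV, Lemma 3.5]. Let $\xi_1,\dots,\xi_N\in\mathbb R^N$ satisfy $\|\xi_i\|_\infty\le1$, and let $\epsilon_i$ be independent uniform signs. For $2\le r\le N$,
$$
\mathbb E\max_{|T|\le r}\Big\|\Big(\sum_i\epsilon_i\xi_i\xi_i^T\Big)_{T\times T}\Big\|
\le C\sqrt r\,(\log N)^2\max_{|T|\le r}\Big\|\Big(\sum_i\xi_i\xi_i^T\Big)_{T\times T}\Big\|^{1/2}.
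$$

**(SC) Symmetrization and contraction** [LT, Lemma 6.3 and Theorem 4.12]. Let $f_j$ be finitely many independent, symmetric, bounded random vectors in $\mathbb R^N$. For every bounded $\mathcal U\subset\mathbb R^N$,
$$
\mathbb E\sup_{u\in\mathcal U}\Big|\sum_j\big(|\langle f_j,u\rangle|-\mathbb E|\langle f_j,u\rangle|\big)\Big|
\le4\,\mathbb E\sup_{u\in\mathcal U}\Big|\Big\langle\sum_jf_j,u\Big\rangle\Big|.
$$

**(GT) Grothendieck's factorization theorem** [P, Theorem 2.1]. For a real $M\times M$ matrix $\Gamma$, put $\|\Gamma\|_{\infty\to1}=\max_{u,v\in\{\pm1\}^M}u^T\Gamma v$. There are probability vectors $\mu,\mu'$ such that, for all $u,v\in\mathbb R^M$,
$$
|u^T\Gamma v|\le2\|\Gamma\|_{\infty\to1}\Big(\sum_j\mu_ju_j^2\Big)^{1/2}\Big(\sum_j\mu'_jv_j^2\Big)^{1/2}.
$$

Throughout this section, $m$ is a sufficiently large integer, and
$$
N=2^m,\qquad \varepsilon=10^{-5},\qquad \beta=(\varepsilon^2/576)^2,\qquad M=\lfloor\beta N\rfloor .
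$$

### 3.2. Encoding the Hadamard transform

Let
$$
H_2=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad H=H_2^{\otimes m},\qquad
h=\sum_{r=1}^m I^{\otimes(r-1)}\otimes\frac{I-H_2}{2}\otimes I^{\otimes(m-r)}.
$$
The matrix $(I-H_2)/2$ is a rank-one orthogonal projection. Hence $h$ has eigenvalues $0,1,\dots,m$, with spectral projections $\Pi_k$ of rank $\binom mk$, and
$$
H=\sum_k(-1)^k\Pi_k.
$$
Every row of $h$ has $\ell^1$ norm at most $2m$.

**Lemma 2.**

(a) For all $k$ and $i$, we have $|\Pi_ke_i|^2\le\sqrt{\pi/m}$.

(b) For all $w_0,\dots,w_m\in\mathbb R^N$,
$$
\Big|\sum_k(-1)^kw_k-H\sum_kw_k\Big|^2\le\pi^2\sum_k|(h-kI)w_k|^2.
$$

*Proof.* (a) Each diagonal entry $q$ of $(I-H_2)/2$ satisfies $q(1-q)=1/8$. By the tensor product structure, every diagonal entry of $e^{\mathrm i\theta h}$ has modulus
$$
\big(1-\tfrac12\sin^2(\theta/2)\big)^{m/2}\le e^{-m\theta^2/(4\pi^2)}\qquad(|\theta|\le\pi).
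$$
Now use $|\Pi_ke_i|^2=(\Pi_k)_{ii}$ and $\Pi_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mathrm ik\theta}e^{\mathrm i\theta h}\,d\theta$, and bound the integral by the Gaussian integral over $\mathbb R$.

(b) Applying $\Pi_l$ to the vector on the left gives $\sum_k((-1)^k-(-1)^l)\Pi_lw_k$. By Cauchy–Schwarz, its squared norm is at most
$$
\Big(\sum_{k:\ k-l\text{ odd}}\frac4{(k-l)^2}\Big)\sum_k(l-k)^2|\Pi_lw_k|^2
\le\pi^2\sum_k|\Pi_l(h-kI)w_k|^2.
$$
Sum over $l$. ∎

### 3.3. A random unit vector

**Lemma 3.** There are a diagonal sign matrix $D$ and a power of two $b$, with $m^4\le b\le Cm^4$, that have the following property. Put
$$
D_0=I,\qquad D_1=D,\qquad U_\sigma=HD_\sigma\quad(\sigma=0,1).
$$
For every unit vector $u\in\mathbb R^N$, at least one of $U_0u$ and $U_1u$ still has norm at least $1/2$ after its entries of modulus greater than $\sqrt{b/N}$ are set to zero.

*Proof.* Apply (RV) to the columns of $\sqrt N H$, with $r=2N/b$. For uniformly random $D$ this gives
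$$
\mathbb E\max_{|T|\le2N/b}\|(HDH)_{T\times T}\|\le Cm^2/\sqrt b.
$$
Choose $b$ so that the right side is at most $1/2$, and fix $D$ for which the maximum is at most $1/2$.

Let $T_\sigma$ be the set of large entries of $U_\sigma u$. Then $|T_\sigma|\le N/b$. Stack the rows of $U_0$ indexed by $T_0$ and the rows of $U_1$ indexed by $T_1$. Their Gram matrix has identity diagonal blocks. Its off-diagonal block is a submatrix of $(HDH)_{T\times T}$ with $T=T_0\cup T_1$. So the Gram matrix has norm at most $3/2$, and
$$
|(U_0u)_{T_0}|^2+|(U_1u)_{T_1}|^2\le3/2.
$$
The two remaining parts therefore have total squared norm at least $1/2$. ∎

Fix this $D$ and $b$. Partition $\{1,\dots,N\}$ into $b$ blocks of size $N/b$. Define a random vector $g$ as follows: independently in each block, choose one coordinate uniformly and give it the value $\pm b^{-1/2}$ with a uniform sign. All other coordinates are zero. Let $\sigma\in\{0,1\}$ be uniform and independent of $g$, and set
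$$
f=U_\sigma^Tg.
$$
The vector $f$ is symmetric, and
$$
|f|=|g|=1,\qquad\|g\|_1=\sqrt b,\qquad\mathbb E ff^T=I/N. \tag{7}
$$

**Lemma 4.**

(a) For every $u\in\mathbb R^N$, we have $\mathbb E|\langle f,u\rangle|\ge|u|/(11\sqrt N)$.

(b) If $|u|\le1$ and $|\tau|\le\sqrt b$, then $\mathbb Ee^{\tau\langle f,u\rangle}\le e^{\tau^2/N}$.

*Proof.* (a) Assume $|u|=1$. With probability at least $1/2$, the index $\sigma$ has the property in Lemma 3. Condition on such a $\sigma$, and let $z$ be the truncation of $U_\sigma u$. Averaging over the signs at the deleted coordinates gives
$$
\mathbb E|\langle g,U_\sigma u\rangle|\ge\mathbb E|X|,\qquad X=\langle g,z\rangle.
$$
The variable $X$ is a sum of $b$ independent symmetric terms, and $\mathbb EX^2=|z|^2/N$. Since $\|z\|_\infty^2\le b/N$ and $|z|\ge1/2$,
$$
\mathbb EX^4\le\frac{3|z|^4}{N^2}+\frac{\sum_iz_i^4}{bN}
\le\frac{3|z|^4+|z|^2}{N^2}\le\frac{7|z|^4}{N^2}.
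$$
Hölder's inequality gives
$$
\mathbb E|X|\ge\frac{(\mathbb EX^2)^{3/2}}{(\mathbb EX^4)^{1/2}}\ge\frac1{2\sqrt{7N}}.
$$
The claim follows because $4\sqrt7<11$.

(b) Condition on $\sigma$ and put $z=U_\sigma u$. Since $\cosh t\le1+t^2$ for $|t|\le1$,
$$
\mathbb Ee^{\tau\langle g,z\rangle}
=\prod_{\text{blocks }E}\frac bN\sum_{i\in E}\cosh\frac{\tau z_i}{\sqrt b}
\le\prod_E\Big(1+\frac{\tau^2|z_E|^2}N\Big)\le e^{\tau^2/N}.\qquad∎
$$

### 3.4. Choosing the sample

Define
$$
W=\{k\in\{0,\dots,m\}:|k-m/2|\le\sqrt m/\varepsilon\},\qquad
R=\sum_{\sigma=0}^1D_\sigma\Big(\sum_{k\notin W}\Pi_k\Big)D_\sigma.
$$
Then $|W|\le C\sqrt m$ and $R\succeq0$. Chebyshev's inequality for the binomial distribution gives
$$
\operatorname{tr}R\le\varepsilon^2N/2. \tag{8}
$$

Put $\rho=(m/\pi)^{1/4}$ and $n_0=(3+2|W|)N$. Define $\Psi:\mathbb R^N\to\mathbb R^{n_0}$ by
$$
\Psi a=\big(a,\ U_0a,\ U_1a,\ (\rho\,\Pi_kD_\sigma a)_{\sigma\in\{0,1\},\,k\in W}\big).
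$$
By Lemma 2(a), every row of $\Psi$ has Euclidean norm at most one. Finally, set
$$
\lambda=4\sqrt{\log m},\qquad\eta=\sqrt{n_0}/m^2.
$$

**Proposition 5.** There are outcomes $(\sigma_j,g_j,f_j)$, $1\le j\le M$, of the random experiment in §3.3, and a set $G\subset\{1,\dots,M\}$, with the following properties.

(i) We have $|G|\ge(1-\varepsilon)M$, and the matrix $F$ with rows $f_j^T$, $j\in G$, satisfies $\|F\|^2\le1+\varepsilon$.

(ii) We have $\frac1M\sum_{j=1}^M\langle f_j,Rf_j\rangle\le2\varepsilon^2$.

(iii) For every $x\in\mathbb R^{n_0}$,
$$
\frac{|\Psi^Tx|}{11\sqrt N}\le\frac1M\sum_{j=1}^M|\langle\Psi f_j,x\rangle|+\frac{48}M\big(\lambda\|x\|_1+\eta|x|\big).
$$

Part (i) uses Grothendieck's theorem to select a submatrix, a device familiar from the work of Bourgain and Tzafriri [BT]. Part (iii) is in the spirit of the small-ball method of Koltchinskii and Mendelson [KM].

*Proof.* Take $M$ independent samples. We show that each property holds with probability at least $3/4$.

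**(i)** Let $\Gamma_{jl}=\langle f_j,f_l\rangle$ for $j\ne l$, and $\Gamma_{jj}=0$. Fix $E\subset\{1,\dots,M\}$. Let $\Gamma^E$ be obtained from $\Gamma$ by setting the entries outside $E\times E^c$ to zero. With $\mathcal U=\{\sum_{l\notin E}\pm f_l\}$, we have
$$
\|\Gamma^E\|_{\infty\to1}=\max_{u\in\mathcal U}\sum_{j\in E}|\langle f_j,u\rangle|.
$$
By (7) and (SC) applied to the unit sphere,
$$
\mathbb E\max_{u\in\mathcal U}|u|
=\mathbb E\sup_{|v|=1}\sum_{l\notin E}|\langle f_l,v\rangle|
\le\frac M{\sqrt N}+4\sqrt M\le5\sqrt M.
$$
Now condition on $(f_l)_{l\notin E}$ and apply (SC) to $\mathcal U$. Using (7) again,
$$
\mathbb E\|\Gamma^E\|_{\infty\to1}
\le\frac M{\sqrt N}\,5\sqrt M+4\sum_{l\notin E}\mathbb E\Big|\Big\langle\sum_{j\in E}f_j,f_l\Big\rangle\Big|
\le9M\sqrt{M/N}.
$$
The average of $\Gamma^E$ over all subsets $E$ is $\Gamma/4$. Hence $\mathbb E\|\Gamma\|_{\infty\to1}\le36M\sqrt\beta$. By Markov's inequality, $\|\Gamma\|_{\infty\to1}\le144M\sqrt\beta$ with probability at least $3/4$.

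On this event, take $\mu,\mu'$ from (GT), and put
$$
G=\{j:\mu_j+\mu'_j\le2/(\varepsilon M)\}.
$$
Then $|G^c|\le\varepsilon M$ and $\|\Gamma_{G\times G}\|\le576\sqrt\beta/\varepsilon=\varepsilon$. Since $FF^T=I+\Gamma_{G\times G}$, property (i) follows.

**(ii)** By (7) and (8), the left side has expectation at most $\varepsilon^2/2$. Apply Markov's inequality.

**(iii)** Let $\xi=\Psi\sum_jf_j$ and $\tau=\lambda/2$. For large $m$ we have $1\le\tau\le\sqrt b$. The rows of $\Psi$ have norm at most one and $M\le N$, so Lemma 4(b) gives $\mathbb Ee^{\pm\tau\xi_i}\le e^{\tau^2}$ for each $i$. Since $t_+^2\le e^{\tau t}$ for all real $t$,
$$
\mathbb E(|\xi_i|-\lambda)_+^2\le2e^{\tau^2-\tau\lambda}=2m^{-4}.
$$
Thus $Y=\big(\sum_i(|\xi_i|-\lambda)_+^2\big)^{1/2}$ satisfies $\mathbb EY\le\sqrt2\,\eta$. For every $x$ we also have
$$
|\langle\xi,x\rangle|\le\lambda\|x\|_1+Y|x|.
$$
Let $\mathcal K=\{x:\lambda\|x\|_1+\eta|x|\le1\}$. It follows that $\mathbb E\sup_{x\in\mathcal K}|\langle\xi,x\rangle|\le1+\sqrt2<3$.

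Apply (SC) to the deterministic set $\Psi^T\mathcal K$, and then Markov's inequality. With probability at least $3/4$,
$$
\sup_{x\in\mathcal K}\Big|\sum_j|\langle f_j,\Psi^Tx\rangle|-M\,\mathbb E|\langle f,\Psi^Tx\rangle|\Big|\le48.
$$
Lemma 4(a) and homogeneity now give (iii). ∎

Fix such a sample and such a set $G$.

### 3.5. The matrix

Put $n=n_0+M$, so that $n\le CN\sqrt m$. Write a vector of $\mathbb R^n$ as
$$
v=\big(a,\ a_0,\ a_1,\ (w_{\sigma,k})_{\sigma\in\{0,1\},\,k\in W},\ y\big),
$$
where $y\in\mathbb R^M$ and every other block lies in $\mathbb R^N$. Define the penalty
$$
P(v)=\sum_{\sigma=0}^1\bigg[\Big|D_\sigma a-\frac1\rho\sum_{k\in W}w_{\sigma,k}\Big|^2
+\Big|a_\sigma-\frac1\rho\sum_{k\in W}(-1)^kw_{\sigma,k}\Big|^2
+\frac1{\rho^2}\sum_{k\in W}|(h-kI)w_{\sigma,k}|^2\bigg].
$$
Let $A$ be the real symmetric matrix of the quadratic form
$$
Q(v)=(1+2\varepsilon)(|a|^2+|y|^2)-2\sum_{j\in G}y_j\langle g_j,a_{\sigma_j}\rangle+\frac{24}\varepsilon P(v). \tag{9}
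$$

**Proposition 6.** For all sufficiently large $m$,
$$
A\succeq0,\qquad\|A\|_1\le CNm^2,\qquad\gamma_+(A)\ge\frac{cN^2}{\log m}.
$$

*Proof.* **Step 1: positivity.** Put $\delta_\sigma=a_\sigma-U_\sigma a$ and $\tilde w_k=w_{\sigma,k}/\rho$. Then, with sums over $k\in W$,
$$
\delta_\sigma=\Big(a_\sigma-\sum_k(-1)^k\tilde w_k\Big)
+\Big(\sum_k(-1)^k\tilde w_k-H\sum_k\tilde w_k\Big)
+H\Big(\sum_k\tilde w_k-D_\sigma a\Big).
$$
Lemma 2(b) and Cauchy–Schwarz give
$$
|\delta_0|^2+|\delta_1|^2\le(2+\pi^2)P(v)\le12P(v).
$$
Since $f_j=U_{\sigma_j}^Tg_j$,
$$
\sum_{j\in G}y_j\langle g_j,a_{\sigma_j}\rangle
=\Big\langle\sum_{j\in G}y_jf_j,\,a\Big\rangle
+\sum_{\sigma}\Big\langle\sum_{j\in G:\,\sigma_j=\sigma}y_jf_j,\ U_\sigma^T\delta_\sigma\Big\rangle.
$$
By Proposition 5(i), twice the absolute value of this expression is at most
$$
2\|F\|\,|y|\Big(|a|+\sqrt{12P(v)}\Big)
\le(1+\varepsilon)(|a|^2+|y|^2)+\varepsilon|y|^2+\frac{24}\varepsilon P(v).
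$$
Comparing with (9) gives $Q(v)\ge0$.

**Step 2: the entrywise norm.** The square of a linear form $\langle u,v\rangle$ has matrix $uu^T$, whose entrywise norm is $\|u\|_1^2$. The penalty $P$ consists of $4N$ such squares with $\|u\|_1=1+|W|/\rho$, and $2N|W|$ such squares with $\|u\|_1\le3m/\rho$. Therefore
$$
\|A\|_1\le(1+2\varepsilon)(N+M)+2M\sqrt b
+\frac{24}\varepsilon\Big[4N\Big(1+\frac{|W|}\rho\Big)^2+\frac{18N|W|m^2}{\rho^2}\Big].
$$
Here $b\le Cm^4$, $|W|\le C\sqrt m$ and $\rho^2=\sqrt{m/\pi}$. So $\|A\|_1\le CNm^2$.

**Step 3: test vectors.** Evaluate $P$ at $(\Psi a,y)$. For each $\sigma$, the third term vanishes, and each of the first two equals $|\sum_{k\notin W}\Pi_kD_\sigma a|^2$. Hence $P(\Psi a,y)=2\langle a,Ra\rangle$. In particular,
$$
Q(\Psi a,0)\ge|a|^2. \tag{10}
$$
For $1\le j\le M$, put $v_j=(\Psi f_j,e_j)\in\mathbb R^n$. Since $\langle g_j,U_{\sigma_j}f_j\rangle=1$,
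$$
Q(v_j)=4\varepsilon+2\cdot\mathbf 1_{\{j\notin G\}}+\frac{48}\varepsilon\langle f_j,Rf_j\rangle.
$$
By Proposition 5(i) and (ii),
$$
\frac1M\sum_{j=1}^MQ(v_j)\le102\,\varepsilon. \tag{11}
$$

**Step 4: every decomposition is expensive.** Let $z=(x,x')\in\mathbb R^{n_0}\times\mathbb R^M$. Then $\langle z,v_j\rangle=\langle x,\Psi f_j\rangle+x'_j$, so
$$
\sum_j|\langle\Psi f_j,x\rangle|\le\sum_j|\langle z,v_j\rangle|+\|x'\|_1.
$$
Insert this into Proposition 5(iii). Since $48\lambda\ge1$,
$$
\frac{|\Psi^Tx|}{11\sqrt N}
\le\Big(\frac1M\sum_j\langle z,v_j\rangle^2\Big)^{1/2}+\frac{48\lambda}M\|z\|_1+\frac{48\eta}M|z|.
$$
Squaring shows that every $z\in\mathbb R^n$ satisfies
$$
\frac{|\Psi^Tx|^2}{363N}
\le\frac1M\sum_j\langle z,v_j\rangle^2+\Big(\frac{48\lambda}M\Big)^2\|z\|_1^2+\Big(\frac{48\eta}M\Big)^2|z|^2. \tag{12}
$$

Now let $A=\sum_kz_kz_k^T$ be any real decomposition, and write $z_k=(x_k,x_k')$. Then $\sum_k\langle z_k,v\rangle^2=Q(v)$ for every $v$. By (10),
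$$
\sum_k|\Psi^Tx_k|^2=\sum_{i=1}^NQ(\Psi e_i,0)\ge N.
$$
Summing (12) over $k$ and using (11), we obtain
$$
\frac1{363}\le102\,\varepsilon+\Big(\frac{48\lambda}M\Big)^2\sum_k\|z_k\|_1^2+\Big(\frac{48\eta}M\Big)^2\operatorname{tr}A.
$$
We have $\eta^2\le CNm^{-7/2}$, $\operatorname{tr}A\le\|A\|_1\le CNm^2$ and $M\ge cN$. So the last term is at most $Cm^{-3/2}$. Also $1/363-102\varepsilon>0.0017$. For large $m$ it follows that
$$
\sum_k\|z_k\|_1^2\ge\frac1{1000}\Big(\frac M{48\lambda}\Big)^2\ge\frac{cN^2}{\log m}.\qquad∎
$$

**Proof of the lower bound in Theorem A.** For each large $m$, Proposition 6 gives a real positive semidefinite matrix of size at most $C'2^m\sqrt m$, with $C'$ absolute, such that
$$
\frac{\gamma_+(A)}{\|A\|_1}\ge\frac{c\,2^m}{m^2\log m}.
$$
Given an arbitrary large $n$, take the largest $m$ with $C'2^m\sqrt m\le n$, and pad with zeros. Then $m\asymp\log n$ and $2^m\ge cn/\sqrt{\log n}$, which gives the stated bound. The finitely many remaining $n\ge16$ are covered by $C_n\ge1$, after decreasing $c$. ∎

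## 4. Proof of Theorem B

### 4.1. Reduction to matrices

We use the characterization of modulation spaces by Wilson bases; see [FGW] and [G, §12.3]. There is an orthonormal basis $(\psi_i)_{i\ge1}$ of $L^2(\mathbb R^d)$, consisting of real Schwartz functions, such that for $1\le p\le2$ and $s\ge0$,
$$
\|f\|_{M^p}\asymp\big\|(\langle f,\psi_i\rangle)_i\big\|_p,
\qquad
\|K\|_{M^1_s(\mathbb R^{2d})}\asymp\sum_{i,l}(i+l)^{s/(2d)}\,|\langle K,\psi_i\otimes\psi_l\rangle|.
$$
These equivalences hold for all $f\in L^2(\mathbb R^d)$ and $K\in L^2(\mathbb R^{2d})$, with either side finite exactly when the other is. Here the tensor-product Wilson basis, naturally indexed by $(\mathbb Z\times\mathbb N_0)^d$, is enumerated by increasing norm of the index. Its $i$-th index $\omega_i$ then satisfies $1+|\omega_i|\asymp i^{1/(2d)}$, which accounts for the form of the weight.

Put $\theta=s/(2d)$. Statement 1 of Theorem B is therefore equivalent to the following.

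> Every positive semidefinite matrix $(A_{il})_{i,l\ge1}$ with $\sum_{i,l}(i+l)^\theta|A_{il}|<\infty$ has a decomposition $A=\sum_kz_kz_k^*$ with $\sum_k\|z_k\|_p^2<\infty$.

Any such series converges in trace norm, because $p\le2$. We must show that this statement holds exactly when $\theta\ge2/p-1$.

### 4.2. Sufficiency, including the endpoint

The case $p=2$ follows from the spectral theorem, since $A$ is trace class. Let $p<2$ and put $\alpha=1/p-1/2\in(0,1/2]$. If $\theta\ge2\alpha$, the matrix
$$
B_{il}=(il)^\alpha A_{il}
$$
is positive semidefinite and satisfies $\|B\|_1<\infty$.

Apply Lemma 1 to $B$, extending the vectors by zero on any discarded indices, and set
$$
z_{j,l}(i)=i^{-\alpha}x_{j,l}(i).
$$
The remainder in (5) is positive semidefinite and has trace at most $4^{-J}\|B\|_1$. Letting $J\to\infty$ gives $A=\sum_{j,l}z_{j,l}z_{j,l}^*$ entrywise.

For an integer $L\ge1$, split the coordinates into $i\le L$ and $i>L$. Hölder's inequality on the first part, and $\|\cdot\|_p\le\|\cdot\|_1$ on the second, give
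$$
\|z_{j,l}\|_p\le(1+\log L)^\alpha|x_{j,l}|+L^{-\alpha}\|x_{j,l}\|_1.
$$
Choose $L=\lceil6^{2^j/\alpha}\rceil$, so that $L^{-2\alpha}36^{2^j}\le1$. By (6), and since $2\alpha\le1$,
$$
\sum_l\|z_{j,l}\|_p^2\le2\cdot4^{-j}\big((1+\log L)^{2\alpha}+1\big)\|B\|_1\le C(p)\,2^{-j}\|B\|_1.
$$
The right side is summable in $j$, as required.

### 4.3. Necessity

We use a direct sum of finite-dimensional examples, the same passage from matrices to operators that underlies the counterexample in [BJ]. By Theorem A, for each $r\ge4$ there is a positive semidefinite matrix $A_r$ of size $2^r$ with
$$
\|A_r\|_1=r^{-2}2^{-\theta r},\qquad\gamma_+(A_r)\ge c\,r^{-5}2^{(1-\theta)r}.
$$
Place $A_r$ on the indices $2^r\le i<2^{r+1}$, and let $A$ be the resulting block-diagonal matrix. Then $A\succeq0$ and
$$
\sum_{i,l}(i+l)^\theta|A_{il}|\le4^\theta\sum_rr^{-2}<\infty.
$$

Suppose $A=\sum_kz_kz_k^*$. Restricting the vectors $z_k$ to the $r$-th block gives a decomposition of $A_r$. By Hölder's inequality on that block,
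$$
\sum_k\|z_k\|_p^2\ge2^{-2r(1-1/p)}\gamma_+(A_r)\ge c\,r^{-5}\,2^{r(2/p-1-\theta)}.
$$
If $\theta<2/p-1$, the right side tends to infinity with $r$. The matrix $A$ does not depend on $p$, so it is a counterexample for all such $p$ at once. This completes the proof of Theorem B. ∎
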